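\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\vp}{\varpi}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Asymptotic faithfulness and infinite order]{Asymptotic faithfulness
and infinite order in the quantum representations of the mapping class groups}
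\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantum representations of the mapping class group of a
closed oriented surface are asymptotically faithful for every compact,
simple, simply connected Lie group. When the shifted level is prime, we
strengthen non-triviality to infinite order. For simply laced groups we do
this, at all large primes, for a generic mapping class and for every
non-trivial element of the third Johnson subgroup. For $SU(2)$ we do it for
every mapping class with an eigenvalue off the unit circle on homology, at
all large primes outside at most two Frobenius classes. No Frobenius class
is excluded if the surface has one boundary component.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$, let $\Gamma$
be its mapping class group, and put $H=H_1(\Sigma;\Q)$. Let $G$ be a compact,
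simple, simply connected Lie group. The Reshetikhin--Turaev TQFT of $G$ at
level $k$ gives a projective representation $\rho_k$ of $\Gamma$, called the
{\em quantum representation}. For $G=SU(n)$ it can also be obtained by
geometric quantization of the moduli space of flat connections \cite{La,AU}.

Andersen \cite{An} used Toeplitz operators to prove that the quantum $SU(n)$
representations are {\em asymptotically faithful} when the moduli space is
smooth, and he announced the singular case. Skein theory gives proofs for
$SU(2)$ \cite{FWW,MN}, $SU(3)$ \cite{BW} and $Sp(4)$ \cite{Bl}. Bloomquist and
Wang \cite{BW} conjectured that the property holds for every $G$. Our first
theorem establishes it for the representations $\rho_k$. We do not revisit
the twisted representations of \cite{An}, which involve a marked point.

\begin{theorem}\label{Main}
Let $G$ be arbitrary and let $\phi\in\Gamma$ be non-trivial. If $g=2$ and
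$G=SU(2)$, assume that $\phi$ is not the hyperelliptic involution. Then
$\rho_k(\phi)\neq1$ for all sufficiently large $k$.
\end{theorem}

The level provided by asymptotic faithfulness depends on the mapping class,
so it leaves open whether a single $\rho_k$ detects all powers of $\phi$.
Andersen, Masbaum and Ueno \cite{AMU} conjectured that $\rho_k(\phi)$ has
infinite order for all large $k$ as soon as $\phi$ has a pseudo-Anosov piece.
This is known for the four-holed sphere \cite{AMU}, for the one-holed torus
\cite{Sa}, and for various families on surfaces with boundary
\cite{EJ,MS,DK}. The first pseudo-Anosov examples on closed surfaces are due
to Detcherry \cite{De}. Let $J_n\subset\Gamma$ be the kernel of the outer
action on the $n$-step nilpotent quotient of $\pi_1(\Sigma)$. Detcherry proved
the conjecture for $SO(3)$ at prime levels for the elements of $[J_2,J_2]$,
and asked about the larger group $J_3$. We answer his question for closed
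surfaces, and we also treat almost every element of $\Gamma$.

\begin{theorem}\label{Generic}
Let $G$ be simply laced, with Coxeter number $h$. In each of the following
cases $\rho_{p-h}(\phi)$ has infinite order for all sufficiently large
primes $p$.
\begin{enumerate}
\item[(a)] $\phi$ is a non-trivial element of $J_3$.
\item[(b)] $F(\phi)\neq0$. Here $F$ is a certain non-zero regular function
on a connected linear algebraic group $\G$ over $\Q$, which receives a
homomorphism $\Gamma\to\G(\Q)$ with Zariski dense image. The group $\G$ and
the function $F$ depend only on $g$ and $G$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Random}
For every $\epsilon>0$, the conclusion of Theorem \ref{Generic} holds on a
union of cosets of a finite index normal subgroup of $\Gamma$ which has
density at least $1-\epsilon$. In particular, it holds for the $n$-th step of
a simple random walk on $\Gamma$ with probability tending to $1$.
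\end{corollary}

For $SU(2)$ we obtain a criterion which involves only the action on homology.
It applies, for instance, to every pseudo-Anosov map with orientable
invariant foliations.

\begin{theorem}\label{Homol}
Suppose that $\phi$ has an eigenvalue off the unit circle on $H$.
\begin{enumerate}
\item[(a)] Let $G=SU(2)$. Choose $n\geq1$ such that the eigenvalues of
$\phi^n$ generate a torsion-free group, and let $P$ be the characteristic
polynomial of $\phi^n$. Call a prime $p$ {\em exceptional} if $P$ has no
repeated root and the Frobenius at $p$ either fixes every root of $P$ or
inverts every root of $P$. Then $\rho_{p-2}(\phi)$ has infinite order for all
sufficiently large primes $p$ which are not exceptional.
\item[(b)] Suppose instead that $\phi$ is a mapping class of the surface of
genus $g$ with one boundary component. Let $b$ be the largest absolute value
of a coefficient of its characteristic polynomial. For every prime
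$p>b+\binom{2g}{g}$ there is a boundary colour for which $\phi$ has infinite
order in the $SO(3)$ representation at a $p$-th root of unity.
\end{enumerate}
\end{theorem}

If $P$ has a repeated root, for example if $1$ is an eigenvalue of $\phi$,
then no prime is exceptional. If the splitting field of $P$ is not quadratic,
the exceptional primes have density at most $1/2$ by Chebotarev's theorem.

These results fall short of the full conjecture of \cite{AMU}. We prove
infinite order only when the shifted level is prime. Even there, the
conjecture remains open for the classes outside $J_3$ on which $F$ vanishes,
apart from the cases covered by Theorem \ref{Homol}.

The proofs of infinite order are arithmetic, as in \cite{De}. For Theorem
\ref{Homol} we observe that an element of finite order has a rational Brauer
character modulo $p$. Gilmer and Masbaum computed this character, and we show
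that it is irrational. For Theorem \ref{Generic} we study curve operators
near the trivial connection, where they become differential operators with
polynomial coefficients. The unipotent part of a generic $\phi$ is generated
by such an operator $X$. Finite order forces $X^p-X$ to be central modulo $p$,
and a second order term in the eigenvalues of $X$ prevents this.

Several ingredients adapt earlier ideas. Our rescaling of the curve operators
is modelled on the lattices of Gilmer and Masbaum \cite{GM1}, and the Gaussian
expansion is that of the {\AA}rhus integral \cite{BGRT}. The logarithm of a
Dehn twist was computed in the Kauffman bracket skein algebra by Tsuji
\cite{Ts}. The use of Minkowski's lemma together with asymptotic faithfulness
is due to Detcherry \cite{De}.

In section \ref{sec2} we collect the facts about the TQFT that we need.
Section \ref{sec3} contains the proof of Theorem \ref{Homol} and is not used
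later. In section \ref{sec4} we construct the algebra of rescaled curve
operators, and in section \ref{sec5} we specialize it at a prime level.
Theorems \ref{Main} and \ref{Generic} and Corollary \ref{Random} are proved in
section \ref{sec6}.

\section{The quantum representations and link invariants}\label{sec2}

Let $\fg$ be the Lie algebra of $G$. Normalize the invariant form
$(\cdot,\cdot)$ on $\fg_\C$ so that short roots have square length $2$. Then
$\xi\cdot\eta=-(\xi,\eta)$ is a Euclidean product on $\fg$. A {\em link} will
mean a framed oriented link whose components are coloured by real
representations of the adjoint group $G/Z(G)$. We extend to rational
combinations of colours by linearity. The quantum invariant of a link
$L\subset S^3$ satisfies
\[J_L\in\Z[q^{\pm1}],\]
since the weights of the colours lie in the root lattice \cite{Le}. We write
$q=e^\hbar$. A full twist acts on the simple object of highest weight
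$\lambda$ by $\theta_\lambda=q^{(\lambda,\lambda+2\rho)/2}$. A meridian with
colour $c$ acts on it by the character value $\chi_c(e^{\hbar(\lambda+\rho)})$.

Fix the standard Heegaard splitting $S^3=K\cup(\Sigma\times I)\cup K'$.
Identify $K'$ with $K$, preserving orientations, so that the cores $c_i,c_i'$
of the handles have $\lk(c_i,c'_j)=-\delta_{ij}$ and all their other linking
numbers and framings vanish. Links $x$ in $\Sigma\times I$ are multiplied by
stacking, and they act on links $y$ in $K$. For a link $y'$ in $K'$ we put
\[\langle y',xy\rangle=J_{y'\cup x\cup y}.\]
The Dehn twist along a curve $\gamma$ is denoted by $t_\gamma$. Each of
Lickorish's generating curves bounds a disc in $K$ or in $K'$.

Level $k$ corresponds to $q_k=\exp(2\pi i/m(k+h^\vee))$, where $m$ is the
lacing number and $h^\vee$ the dual Coxeter number. For large $k$ the
fundamental weights are labels of the TQFT. We then interpret any colour by
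writing it as a polynomial in the fundamental representations and cabling.
Each link $x$ in $\Sigma\times I$ thus gives a curve operator $Z_k(x)$, and
the TQFT axioms \cite{Tu} give the following.
\begin{enumerate}
\item[(T1)] We have $\rho_k(\phi)Z_k(x)\rho_k(\phi)^{-1}=Z_k(\phi x)$, and
$\langle y',xy\rangle(q_k)$ is the matrix coefficient of $Z_k(x)$ between a
vector depending on $y$ and a covector depending on $y'$.
\item[(T2)] If $G$ is simply laced and $k+h=p$, then $\rho_k(t_\gamma)^p$
commutes with every $Z_k(x)$.
\end{enumerate}
To see (T2), decompose the TQFT space by the label $\lambda$ on $\gamma$. The
number $\theta_\lambda^p$ depends only on the class of $\lambda$ modulo the
root lattice, and $Z_k(x)$ preserves this class.

\section{The Brauer character of the $SO(3)$ representations}\label{sec3}

Let $p\geq5$ be prime, $d=(p-1)/2$, and let $\zeta$ be a primitive $p$-th root
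of unity. The $SU(2)$ representation $\rho_{p-2}$ has the $SO(3)$
representation as a tensor factor \cite{BHMV}, so we may work with the latter.
Give the surface one boundary component with colour $2c$, where $0\leq c<d$.
The closed surface is the case $c=0$. Lift the Dehn twists to operators whose
eigenvalues are $p$-th roots of unity. Then $\phi$ lifts to a matrix $U_c$
over $\Z[\zeta]$, unique up to a power of $\zeta$ \cite{GM1}.

Fix a prime $\fp$ of $\overline\Q\subset\C$ above $p$. For a $\fp$-adic unit
$\alpha$, let $\tilde\alpha$ be the root of unity of order prime to $p$ which
is congruent to $\alpha$. Let $\beta_c(\phi)$ be the sum of the $\tilde\alpha$
over the eigenvalues $\alpha$ of $U_c$.

\begin{lemma}\label{rational}
If $U_c$ has finite order projectively, then $\beta_c(\phi)\in\Q$.
\end{lemma}

\begin{proof}
The determinant of $U_c$ is a root of unity, so $U_c$ itself has finite
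order. Hence $\beta_c(\phi)=\Tr U_c^{p^n}\in\Q(\zeta)$ for a suitable $n$.
But $\beta_c(\phi)$ also lies in a cyclotomic field of conductor prime to $p$.
\end{proof}

Let $N(a_1,\dots,a_g,c)$ be the dimension of the $SO(3)$ space of a sphere
with colours $2a_1,\dots,2a_g,2c$. Put
$[n]_\lambda=(\lambda^n-\lambda^{-n})/(\lambda-\lambda^{-1})$ and
\[\Theta_c(\lambda_1,\dots,\lambda_g)=\sum_{0\leq a_i<d}N(a_1,\dots,a_g,c)
\prod_i[d-a_i]_{\lambda_i}.\]

\begin{theorem}[Gilmer \& Masbaum]\label{GM}
Let $g\geq3$. The composition factors of the $SO(3)$ representation modulo
$1-\zeta$ factor through $Sp(2g,\F_p)$. They are restrictions of modules for
the algebraic group $Sp(2g)$ whose formal characters add up to $\Theta_c$.
Consequently, if $\phi$ has eigenvalues $\lambda_i^{\pm1}$ on $H$, then
\begin{equation}\label{brauer}
\beta_c(\phi)=\Theta_c(\tilde\lambda_1,\dots,\tilde\lambda_g).
\end{equation}
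\end{theorem}

See \cite{GM2} for the composition factors and \cite{GM3} for their
characters. There the character is written as a sum over the colourings of a
lollipop tree, a colouring $(a_i,b_i)$ with $0\leq b_i<d-a_i$ having weight
$(d-1-a_i-2b_i)_i$.

Write $\chi_a(z)=z^a+z^{a-1}+\dots+z^{-a}$, $y=z+z^{-1}$ and
$x_i=\lambda_i+\lambda_i^{-1}$.

\begin{lemma}\label{closed}
We have
\begin{equation}\label{theta}
\Theta_c=\frac1{2p}\sum_{z^p=1,\ z\neq1}(2-y)\chi_c(z)
\prod_{i=1}^g\frac{\chi_d(\lambda_i)}{x_i-y}.
\end{equation}
Moreover, (\ref{brauer}) also holds for $g=2$.
\end{lemma}

\begin{proof}
The Verlinde formula reads
$N=\frac1{2p}\sum_z(2-y)\chi_c(z)\prod_i\chi_{a_i}(z)$. Use
$y\chi_a=\chi_{a+1}+\chi_{a-1}$, with $\chi_{-1}=-1$, and the same recursion
for $[n]_\lambda$. The sum
\[(\lambda+\lambda^{-1}-y)\sum_{a=0}^{d-1}\chi_a(z)[d-a]_\lambda\]
then telescopes to $\chi_d(\lambda)-\chi_d(z)$. Since $\chi_d(z)=0$, this
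proves (\ref{theta}).

Now extend a class $\phi$ of genus $2$ by the identity to genus $3$. The
gluing axiom gives $\beta_c^{(3)}=\sum_am_{ca}\beta_a^{(2)}$, where $m_{ca}$
is the dimension for a torus with colours $2c,2a$. In the basis $\chi_a$, the
matrix $(m_{ca})$ is multiplication by $p/(2-y)$. It is therefore invertible,
and by (\ref{theta}) the same relation holds between
$\Theta_c(\lambda_1,\lambda_2,1)$ and the $\Theta_a(\lambda_1,\lambda_2)$.
\end{proof}

We have $\chi_d(1)=p$, and
$\chi_d(\lambda)^2=(\lambda^p+\lambda^{-p}-2)/(\lambda+\lambda^{-1}-2)$ for
$\lambda\neq1$. Raising to the $p$-th power permutes the
$\tilde\lambda_i^{\pm1}$. It follows that
\begin{equation}\label{prefactor}
\prod_i\chi_d(\tilde\lambda_i)\in\pm p^{\Z}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Homol}(b)]
Suppose that every $U_c$ has finite order projectively, and evaluate
(\ref{theta}) at the $\tilde\lambda_i$. The $d\times d$ matrix $(\chi_c(z))$
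is invertible over $\Q(\zeta)$. By Lemma \ref{rational} and
(\ref{prefactor}), the polynomial $\prod_i(x_i-y)$ takes values in
$\Q(\zeta)$ at $d\geq g$ distinct points $y\in\Q(\zeta)$. Its coefficients
therefore lie in $\Q(\zeta)$. They also lie in a cyclotomic field of conductor
prime to $p$, so they are rational.

Hence $\prod_i(T-\tilde\lambda_i)(T-\tilde\lambda_i^{-1})$ is an integer
polynomial. Its coefficients are bounded by $\binom{2g}g$, and it is congruent
modulo $p$ to the characteristic polynomial of $\phi$. The two are equal by
the bound on $p$, which contradicts the hypothesis on $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Homol}(a)]
Replace $\phi$ by $\phi^n$, and let $\Lambda$ be the free abelian group
generated by its eigenvalues. Let $\mu_1^{\pm1},\dots,\mu_r^{\pm1}$ be the
distinct eigenvalues other than $1$, with multiplicities $m_1,\dots,m_r$. Let
$2m_0$ be the multiplicity of $1$. Put $u_j=\mu_j+\mu_j^{-1}$ and $u_0=2$.
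Suppose that $U_0$ has finite order projectively for infinitely many primes
with the same Frobenius element $w$. We must show that these primes are
exceptional.

Put $\tau(\lambda)=(\lambda-1)/(\lambda+1)$, and regard
$f=\tau(\lambda)/\tau(\lambda^p)$ as a rational function of
$x=\lambda+\lambda^{-1}$. We have
\[\sum_{z^p=1}\frac{2-y}{x-y}=p-pf(x).\]
Since $g\geq2$, partial fractions in (\ref{theta}) give
\[\Theta_0=\pm\tfrac12\prod_i\chi_d(\lambda_i)\cdot f[x_1,\dots,x_g],\]
where the last factor is the divided difference. By continuity this also holds
when some $x_i$ coincide or equal $2$. The divided difference is then the sum
of the residues of $f(x)/\prod_i(x-x_i)$ at the distinct $x_i$.

Compute these residues using $d/dx=(\lambda-\lambda^{-1})^{-1}\lambda\,
d/d\lambda$. Near $x=2$ use instead $f=\tanh(s/2)\coth(ps/2)$, where
$x=2\cosh s$. In the $j$-th residue substitute $\mu_j$ for $\lambda$ and
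$w(\mu_j)$ for $\lambda^p$, treating the $\mu_j$ as elements of the group ring
$\Q[\Lambda]$. The result is a finite sum
\[R=\sum_{k\geq-1}p^kR_k,\]
where the $R_k$ lie in the fraction field of $\Q[\Lambda]$ and do not depend
on $p$. Their denominators are products of binomials $1\pm\nu$ with
$\nu\in\Lambda\setminus\{1\}$. By Lemma \ref{rational} and (\ref{prefactor}),
$R$ takes a rational value $c_p$ at the character $\nu\mapsto\tilde\nu$ of
$\Lambda$.

The numerator of $R-c_p$ has rational coefficients and is supported on a
fixed finite subset of $\Lambda$. By Mann's theorem \cite{Ma}, the ratios of
the roots of unity in a minimal vanishing rational combination of bounded
length have bounded order. On the other hand, for fixed $\nu\neq1$ the order
of $\tilde\nu$ tends to infinity with $p$. Hence $R=c_p$ identically when $p$
is large.

Restrict to a generic one-parameter subgroup $\mu_j=t^{n_j}$. After inverting
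and reordering the $\mu_j$, we have $0<n_1<\dots<n_r$. Write
$w(\mu_j)=\mu_{\sigma(j)}^{\epsilon_j}$, where $\epsilon_j=\pm1$ and the
permutation $\sigma$ preserves multiplicities. Every term of $R$ contains a
factor $(u_j-u_l)^{-1}$ or $(\mu_j-\mu_j^{-1})^{-1}$, and its other factors
are bounded as $t\to0$. So $c_p=0$ for infinitely many $p$, and every $R_k$
vanishes identically in $t$. There are three cases.

{\em Case 1: $m_0\geq1$.} Only the residue at $2$ contributes to $R_{-1}$:
\[R_{-1}=\Res_{x=2}\frac{2\tanh(s/2)/s}{(x-2)^{m_0}\prod_{l\geq1}(x-u_l)^{m_l}}.\]
As $t\to1$ through real values, all $u_l-2$ are positive and of the same
order. The leading term of $R_{-1}$ is, up to sign, the coefficient of
$(x-2)^{m_0-1}$ in $\prod_{l\geq1}(u_l-x)^{-m_l}$. This is positive, a
contradiction.

{\em Case 2: $m_0=0$ and $m=\max m_j\geq2$.} Put
$\kappa=(\lambda\,d/d\lambda)^{m-1}(1/\tau)$. On the unit circle this is a
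multiple of a derivative of the cotangent. Its only pole there is at $1$, and
its only possible zero is a simple one at $-1$. We have
\[(m-1)!\,R_{m-1}=\sum_{j:\,m_j=m}\frac{\tau(\mu_j)\,\kappa(w\mu_j)}
{(\mu_j-\mu_j^{-1})^{m-1}\prod_{l\neq j}(u_j-u_l)^{m_l}}.\]
Let $j$ be the largest index in this sum, and let $t_0$ be a root of unity of
order $n_j+n_r$. All terms but the $j$-th are regular at $t_0$. If $j<r$, the
$j$-th term has a pole, because $u_j=u_r$ at $t_0$ and its numerator does not
vanish. If $j=r$, it has a pole of order at least $m-1$, because $\mu_r=-1$ at
$t_0$. This is again a contradiction.

{\em Case 3: $P$ has no repeated root.} Now $r=g$ and
\[R_0=\sum_j\frac{f_j}{\prod_{l\neq j}(u_j-u_l)},\qquad
f_j=\epsilon_j\frac{\tau(t^{n_j})}{\tau(t^{n_{\sigma(j)}})}.\]
If $\sigma(g)\neq g$, then the last term, and no other, has a pole at a root
of unity of order $2n_g$. Hence $\sigma(g)=g$ and $f_g=\epsilon_g$.
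Subtracting $\epsilon_g$ from every $f_j$ does not change $R_0$. Suppose that
$(\sigma(j),\epsilon_j)\neq(j,\epsilon_g)$ for some $j$, and take the largest
such $j$. At a root of unity $t_0$ of order $n_j+n_g$, only the $j$-th term
can have a pole. It does have one unless $f_j(t_0)=\epsilon_g$, that is, unless
\[n_j\equiv\epsilon_g\epsilon_jn_{\sigma(j)}\pmod{n_j+n_g}.\]
Since $n_{\sigma(j)}\leq n_j<n_g$, this congruence forces
$(\sigma(j),\epsilon_j)=(j,\epsilon_g)$. So no such $j$ exists, and $w$ fixes
all the roots or inverts all the roots.
\end{proof}

\section{Curve operators near the trivial connection}\label{sec4}

In this section $G$ is arbitrary. Rationality of a function on $\fg^n$ refers
to the split form of $\fg_\C$.

\begin{lemma}\label{gauss}
To each link $y$ in a handlebody with $n$ given handles one can attach an
invariant series $F_y\in\Q[[\fg^n]][[\hbar]]$, real on $\fg^n$, with the
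following properties.

Modulo $\hbar$, the series $F_y$ is the product of the characters of the
holonomies along the components of $y$, for the connection with holonomy
$e^{\xi_i}$ along the $i$-th handle. For the core of a solid torus with colour
$c$, it equals $\chi_c(e^\xi)$.

For any disjoint handlebodies in $S^3$ there is an operator
$Z=\exp\sum_{d\geq1}\hbar^dZ_d$ such that, for links $y_1,\dots,y_s$ in them,
\[J_{y_1\cup\dots\cup y_s}=Z(F_{y_1}\otimes\dots\otimes F_{y_s})(0).\]
Here $Z_d$ is an invariant differential operator with constant coefficients
of order at most $d+1$. We have $Z_1=\frac12\sum\lk_{ij}(\p_i,\p_j)$, where
$(\lk_{ij})$ is the linking matrix of the cores. The cubic part of $Z_2$ is a
combination of the operators $(\p_i,[\p_j,\p_l])$.
\end{lemma}

\begin{proof}
We compute $J$ with the Kontsevich integral for an even rational associator
and the weight system of $\fg$ \cite{Ka,LM}. Write $y$ as the closure of a
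tangle in the $0$-handle. This tangle gives an invariant endomorphism $f_y$ of
$W_1\otimes\dots\otimes W_n$, where $W_i$ is the product of the colours
passing through the $i$-th handle. Put
$F_y=\Tr(f_y\circ e^{\xi_1}\otimes\dots\otimes e^{\xi_n})$.

The embedded handlebodies are the closure of a string link, with the
$0$-handles inserted as boxes. So $J$ is the ordinary trace of
$\bigotimes f_{y_i}$ composed with the Kontsevich integral of the string link
and with the iterated coproduct of the value of the unknot. The product of
these last two factors is group-like. Under the Poincar\'e--Birkhoff--Witt
isomorphism it is therefore the exponential of a series of connected
uni-trivalent diagrams. A connected diagram of degree $d$ has at most $d+1$
legs. In degree one the diagrams are the struts, weighted by the linking
numbers, and in degree two the only diagram with three legs is the tripod.
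\end{proof}

The proof allows $f_y$ to be replaced by any invariant endomorphism. So the
formula remains valid with any invariant regular function on $G^n$ in place of
an $F_y$.

Put $q=1+\vp^2$, and consider linear combinations of links with coefficients
in $\Q[\vp^{\pm1},q^{-1}]$. For a combination $y$ of links in $K$, let
$\tilde F_y(\xi)=F_y(\vp\xi)$. This is a Laurent series in $\vp$ whose
coefficients are invariant polynomials. Let $M$ be the set of $y$ for which it
has no pole. Then $M_0=M/\vp M$ is a space of real invariant polynomials on
$\fg^g$, and it contains $1$.

After rescaling, a term of order $e$ in $\hbar^dZ_d$ is divisible by $\vp^w$,
where $w=2d-e$. We have $w\geq0$, with equality only for $Z_1$, and
$e\leq w+2$. Apply Lemma \ref{gauss} to $K$, $K'$ and tubular neighbourhoods
of the components of a link $x\subset\Sigma\times I$. We obtain
\begin{equation}\label{symbol}
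\langle y',xy\rangle=\Big(e^{\sum_i\p_i'\cdot\p_i}\sum_{w\geq0}\vp^wP_{x,w}\Big)
(\tilde F_{y'}\otimes\tilde F_y)(0),
\end{equation}
where $P_{x,w}$ has constant coefficients and order at most $3w$.

When $x$ is empty, $P_{x,0}=1$. So the pairing on $M$ has no pole, and modulo
$\vp$ it is the Fock product on polynomials. This product is positive
definite, and $\p_i$ is adjoint to $\xi_i$. It follows that $y\in\vp^nM$ if and
only if $\langle y',y\rangle$ is divisible by $\vp^n$ for all $y'\in M$.

\medskip
Let $\A$ be the set of combinations $x$ of links in $\Sigma\times I$ such that
$\langle y',xy\rangle$ has no pole for any $y,y'\in M$. Equivalently,
$xM\subset M$, and likewise on the side of $K'$. Thus $\A$ is an algebra, and
$\A/\vp$ acts faithfully on $M_0$. We record three consequences of
(\ref{symbol}).
\begin{enumerate}
\item[(A1)] Links belong to $\A$. If $\chi_c$ vanishes to order $n$ at the
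identity, then a curve $\gamma(c)$ with colour $c$ belongs to $\vp^n\A$.
\item[(A2)] For fixed $a$ and $n$, the elements of $\A$ whose coefficients
have poles of order at most $a$ have finite-dimensional image in $\A/\vp^n$.
\item[(A3)] If the series $\sum\vp^wP_{x,w}$ of a combination $x$ has no pole,
then $x$ acts on $M_0$ by the normally ordered operator obtained from
$P_{x,0}$ on replacing $\p_i'$ by $\xi_i$.
\end{enumerate}
For (A3) we test against all invariant polynomials in $K'$, as the remark
after Lemma \ref{gauss} permits.

A rational combination of Adams operations of the adjoint representation gives
a colour $c$ with $\chi_c(e^\xi)=\frac12(\xi,\xi)$ up to any prescribed order.
For a simple closed curve $\gamma$ with the surface framing, the elements
$\hbar^{-1}\gamma(c)$ converge by (A1) to an element $N_\gamma$ of the
$\vp$-adic completion of $\A$.

\begin{proposition}\label{twist}
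The algebra $\A$ is stable under $\Gamma$. On each $\A/\vp^n$ the action is
locally finite, and $t_\gamma$ is locally unipotent with logarithm
$\ad N_\gamma$, for a suitable convention on the direction of twists.
\end{proposition}

\begin{proof}
Suppose that $\gamma$ bounds a disc in $K$. Then $t=t_\gamma$ extends over
$K$, and $t^m(x)y=t^m(x\,t^{-m}y)$. Decompose the strands of $y$ through the
disc into isotypic components $\mu$, and those of $xy$ into components
$\lambda$. On the component $\lambda$ the twist acts by $\theta_\lambda$, and
$N_\gamma$ acts by $\log\theta_\lambda+\hbar(\rho,\rho)/2$. So there are
finitely many Laurent series $a_{\lambda\mu}$ with
\[\langle y',t^m(x)y\rangle=\sum a_{\lambda\mu}(\theta_\lambda/\theta_\mu)^m
=\sum_{j\geq0}\frac{m^j}{j!}\langle y',(\ad N_\gamma)^j(x)y\rangle,\]
and the last series converges $\vp$-adically. For $x\in\A$ and $y,y'\in M$ none
of its terms has a pole. Hence $t$ preserves $\A$. The same argument applies
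to discs in $K'$, so $\Gamma$ preserves $\A$.

Local finiteness follows from (A2). Modulo $\vp^n$ the displayed matrix
coefficients are polynomials in $m$, which proves the claim about $t_\gamma$.
Every simple closed curve is the image under $\Gamma$ of one which bounds a
disc in $K$.
\end{proof}

Consider the Lickorish curves: the meridians of the handles, the curves
parallel to the cores, and the meridians joining consecutive handles. Only
$Z_1$ contributes to the leading term of $N_\gamma$. By (A3) these leading
terms are
\[-\tfrac12\,\p_i\cdot\p_i,\qquad-\tfrac12\,\xi_i\cdot\xi_i,\qquad
-\tfrac12(\p_i-\p_{i+1})\cdot(\p_i-\p_{i+1}).\]
They generate the Lie algebra $\fs\cong\mathfrak{sp}_{2g}$ spanned by the
$\xi_i\cdot\xi_j$, the $\p_i\cdot\p_j$ and the
$\xi_i\cdot\p_j+\frac12\delta_{ij}\dim\fg$.

Identify $H$ with the span of the $\fg$-valued operators $\xi_i,\p_i$ by means
of linking numbers with the cores. The exponentials of the three operators
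above are then the usual transvections. So $\Gamma$ acts on differential
operators in $\A/\vp$ through $Sp(H)$, and the $N_\gamma$ for non-separating
$\gamma$ span $\fs$ modulo $\vp$.

For $m=\sum a\wedge b\in\Lambda^2H$ put $\mu_m=\sum[a,b]$. Let $Q(mm')$ be the
Weyl ordered operator $(\mu_m,\mu_{m'})$. Let $\omega\in\Lambda^2H$ be dual to
the intersection form. For separating $\gamma$, let $\omega_\gamma$ be the
corresponding element for one side of $\gamma$. Recall that
\[S^2\Lambda^2H=V\oplus\Lambda^4H\oplus\omega\Lambda^2H,\]
where $V$ is irreducible of highest weight $(2,2,0,\dots,0)$. Denote the
projection onto $V$ by square brackets.

\begin{proposition}\label{separating}
If $\gamma$ is separating, then $N_\gamma$ is divisible by $\vp^2$. Modulo
$\vp$ and scalars, $\vp^{-2}N_\gamma$ equals $\frac12Q([\omega_\gamma^2])$.
\end{proposition}

\begin{proof}
All linking numbers of $\gamma$ vanish, so no strut has a leg on $\gamma$. A
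tripod with two legs on $\gamma$ is zero. The colour of $\gamma$ requires at
least two legs, so the first contribution has weight $w=2$. It consists of the
square of the sum of the tripods with one leg on $\gamma$, together with terms
of order at most two. Hence $C_\gamma=\vp^{-2}N_\gamma$ has no pole, and
modulo $\vp$ it lies in $Q(S^2\Lambda^2H)+\fs+\Q$.

The Jacobi identity gives $Q(\Lambda^4H)=0$. The operator $\mu_\omega$
generates the adjoint action, so it kills invariant polynomials. Therefore
$Q(\omega\Lambda^2H)\subset\fs+\Q$ on $M_0$. Now $C_\gamma$ is fixed by the
symmetric subgroup $Sp(2j)\times Sp(2g-2j)$ determined by $\gamma$. This
subgroup fixes no non-zero vector in $\fs$, and in $V$ it fixes only the line
through $[\omega_\gamma^2]$. So $C_\gamma=a\,Q([\omega_\gamma^2])$ modulo
scalars, where $a$ is constant on the orbit of $\gamma$.

To find $a$, apply both sides to $1\in M_0$ and take the parts of degree four.
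Let $m$ be the image of $\omega_\gamma$ in $\Lambda^2H_1(K;\Q)$. We may choose
$\gamma$ in its orbit so that $m\neq0$. The holonomy along $\gamma$ is
$\exp(\pm\vp^2\mu_m(\xi)+O(\vp^3))$. By Lemma \ref{gauss} the left side gives
$\frac12(\mu_m,\mu_m)$, since the corrections in $\hbar$ contribute only in
lower degree. The right side gives $a(\mu_m,\mu_m)$. Thus $a=\frac12$.
\end{proof}

Johnson \cite{Jo} proved that $J_2$ is generated by separating twists. The
second Johnson homomorphism has kernel $J_3$, and it sends $t_\gamma$ to a
fixed non-zero multiple of $[\omega_\gamma^2]$ \cite{Mo,Ha}. The two
propositions therefore give the following.

\begin{corollary}\label{johnson}
The group $J_2$ acts trivially on $\A/\vp^2$, and $J_3$ acts trivially on
$\A/\vp^3$.
\end{corollary}

Let $\fl\subset\A/\vp^8$ be the $\Q$-span of all the $N_\gamma$. It is
finite-dimensional by (A2). It is stable under $\Gamma$, hence under every
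$\ad N_\gamma$, so it is a Lie algebra. Let $\fl_j$ consist of its elements
which are divisible by $\vp^j$. Then $\fl_1$ is a nilpotent ideal and
$\fl/\fl_1=\fs$. Choose a Levi subalgebra. In it, let $\ft$ lift the diagonal
Cartan subalgebra of $\fs$, and let $w_1$ lift $\xi_1\cdot\xi_1$.

The substitution $\vp\mapsto-\vp$ fixes $\fl$ and acts on $M_0$ by
$\xi\mapsto-\xi$. So the elements of $\fl_1/\fl_2$ change the degree by odd
amounts, and
\begin{equation}\label{parity}
\fl_1^{\ft}=\fl_2^{\ft},
\end{equation}
where the superscript denotes the centralizer.

The weights of $\ft$ on $M_0$ record the degrees in $\xi_1,\dots,\xi_g$. Since
$\fg$ is simple, the polynomials $1$ and $\xi_1\cdot\xi_1$ span their weight
spaces. The corresponding generalized weight spaces in $M/\vp^8$ are therefore
free of rank one over $\Q[\vp]/\vp^8$. Let $v_0$ and $v_1=w_1v_0$ be generators
which lift these two polynomials. Any $\Phi\in\fl_2^{\ft}$ satisfies
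$\Phi v_i=\hbar e_iv_i$ for some $e_i\in\Q[\vp]/\vp^6$. Define
\[\delta(\Phi)=\text{the coefficient of $\vp^2$ in $e_1-e_0$}.\]

\begin{lemma}\label{nonzero}
The linear form $\delta$ on $\fl_2^{\ft}$ is not zero.
\end{lemma}

\begin{proof}
Let $Y$ be multiplication by $f=[\xi_1,\xi_2]\cdot[\xi_1,\xi_2]$, and let
$Y^*$ be its Fock adjoint. They are extreme weight vectors of $Q(V)$. By
Proposition \ref{separating}, there are weight vectors of opposite weights in
$\fl_2$ with leading terms $\vp^2Y^*$ and $\vp^2Y$. Their bracket $\Phi$ lies
in $\fl_2^{\ft}$ and has leading term $\vp^4[Y^*,Y]$. Put $v=\xi_1\cdot\xi_1$.
Since $Y^*$ kills $1$ and $v$, we get
\[\delta(\Phi)=\|vf\|^2/\|v\|^2-\|f\|^2.\]
Let $\Delta=\p_1\cdot\p_1$. Then $[\Delta,v]=4\,\xi_1\cdot\p_1+2\dim\fg$, and so
\[\|v\|^2=2\dim\fg,\qquad\|vf\|^2=(8+2\dim\fg)\|f\|^2+\|\Delta f\|^2.\]
Hence $\delta(\Phi)>0$.
\end{proof}

Let $\G_1\subset GL(\fl)$ be the Zariski closure of the image of $\Gamma$. It
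is generated by the one-parameter groups $t_\gamma^s=\exp(s\ad N_\gamma)$. So
it is connected, its Lie algebra is $\ad\fl$, and each of its
$\overline\Q$-points is a finite product of elements $t_\gamma^s$
\cite[2.2, 7.6]{Bo}. Let $T$ be the maximal torus with Lie algebra $\ad\ft$.
By (\ref{parity}) its centralizer is $T\times\exp(\ad\fl_2^{\ft})$. The
conjugates of this Cartan subgroup are dense \cite[11.10]{Bo}. Lemma
\ref{nonzero} now gives the following.

\begin{corollary}\label{open}
There is a non-empty Zariski open subset of $\G_1$ all of whose
$\overline\Q$-points have the form
\begin{equation}\label{normalform}
\psi\,t\exp(\ad\Phi)\,\psi^{-1},\qquad\psi\in\G_1,\quad t\in T,\quad
\Phi\in\fl_2^{\ft}\otimes\overline\Q,\quad\delta(\Phi)\neq0.
\end{equation}
\end{corollary}

\section{Curve operators at a prime level}\label{sec5}

In this section $G$ is simply laced and $k=p-h$ for a large prime $p$. Let
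$\A_p$ and $M_p$ consist of the elements of $\A$ and $M$ with coefficients in
$\Z_{(p)}[\vp^{\pm1},q^{-1}]$. Note that $\A_p\cap\vp^n\A=\vp^n\A_p$, and
likewise for $M_p$. For $x\in\A_p$ and $y,y'\in M_p$, the pairing
$\langle y',xy\rangle$ is $p$-integral and has no pole. It can therefore be
evaluated in the ring
\[O=\Z_{(p)}\big[\sqrt{q_k-1}\,\big].\]
This is a discrete valuation ring with uniformizer $\vp=\sqrt{q_k-1}$, in which
$p$ has valuation $2(p-1)$.

Let $B$ be the quotient of $\A_p$ by the ideal of those $x$ for which
$\langle y',\psi(x)y\rangle=0$ in $O$ for all $y,y'\in M_p$ and
$\psi\in\Gamma$. Then $B$ is an $O$-algebra with an action of $\Gamma$. As a
module it embeds in a product of copies of $O$, so it is torsion-free and
$\vp$-adically separated. By (T1), the kernel of $\rho_k$ acts trivially on
$B$. By (T2), so does the normal subgroup $\Gamma_p$ generated by the
$t_\gamma^p$. Corollary \ref{johnson} remains true with $B$ in place of $\A$.

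\begin{lemma}\label{order}
Let $A=1+\vp^2Y$ be an automorphism of finite order of the $O$-algebra $B$.
\begin{enumerate}
\item[(i)] If $A\equiv1$ modulo $\vp^3$, then $A=1$.
\item[(ii)] The operator $D=(Y-\frac12\vp^2Y^2)/(1-\frac12\vp^2)$ is a
derivation of $B/\vp^4$, and $D^p=D$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may suppose that $A$ has prime order $\ell$. Write $A=1+\vp^jY'$
with $j\geq3$ and $Y'\not\equiv0$ modulo $\vp$. In the binomial expansion of
$A^\ell-1$, the coefficient $\ell\vp^j$ of $Y'$ has smaller valuation than all
the other coefficients. This is a contradiction.

For (ii), the derivation property follows from
$Y(ab)=Y(a)b+aY(b)+\vp^2Y(a)Y(b)$. Applying (i) to $A^p$ gives $A^p=1$. So $Y$
is annihilated by the polynomial with roots $y_b=(q_k^b-1)/(q_k-1)$,
$0\leq b<p$. These roots are distinct modulo $\vp$, and the polynomial defining
$D$ takes at $y_b$ the value $b$ modulo $\vp^4$. Since $b^p\equiv b$, the
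Chinese remainder theorem gives $D^p=D$.
\end{proof}

Choose a basis of $\fl$ adapted to $\fl_2$, and lift it to $\A$. The brackets
and the action of generators of $\Gamma$ are expressed by finitely many
identities in $\A$, which hold in $\A_p$ for large $p$. With
$\F=\overline\F_p$, we obtain a $\Gamma$-equivariant homomorphism of Lie
algebras
\[\fl_\F\to(B/\vp^8)\otimes\F,\]
which we omit from the notation. For $\Phi\in\fl_{2,\F}$, the quotient
$X=\Phi/\hbar$ is well defined modulo $\vp^6$. We call $\Phi$ {\em $p$-closed}
if
\[[X^p-X,w]=0\quad\text{in }(B/\vp^4)\otimes\F\quad\text{for all }w\in\fl_\F.\]

\begin{lemma}\label{transport}
Fix $\gamma$ and let $p$ be large. If $\Phi$ is $p$-closed, then so is
$t_\gamma^s\Phi$ for every $s\in\F$.
\end{lemma}

\begin{proof}
Put $X_s=t_\gamma^s\Phi/\hbar$ and $r(s)=[X_s^p-X_s,t_\gamma^sw]$. This is a
polynomial in $s$ of degree at most $(p+1)\dim\fl$, which is less than $p^2$.
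It satisfies
\[r(0)=0,\qquad r'(s)=[N_\gamma,r(s)],\qquad r(s+1)=t_\gamma r(s).\]
By the first two relations, $r$ vanishes to order $p$ at $0$. By the third, it
vanishes to order $p$ at every point of $\F_p$. Hence $r=0$.
\end{proof}

\begin{proposition}\label{infinite}
Suppose that $\phi\in\Gamma$ has distinct eigenvalues on $H$, does not have the
eigenvalue $1$ on $\Lambda^3H$, and acts on $\fl$ by an element of the form
(\ref{normalform}). Then $\rho_{p-h}(\phi)$ has infinite order for all
sufficiently large primes $p$.
\end{proposition}

\begin{proof}
Write $\psi$ as a product of elements $t_\gamma^s$, and lift $v_0,v_1$ to $M$.
These data, together with $t$ and $\Phi$, involve finitely many algebraic
numbers. For large $p$ we can reduce them modulo a prime above $p$. Suppose
that $\rho_{p-h}(\phi)$ has finite order. Then $\phi$ has finite order on $B$.

We first show that $\phi$ has order prime to $p$ in $\Gamma/J_2\Gamma_p$. By
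Mennicke's theorem \cite{Me}, the kernel of $\Gamma\to Sp(2g,\F_p)$ is
$J_1\Gamma_p$. By Johnson's work \cite{Jo}, $J_1/J_2$ is a quotient of
$\Lambda^3H_1(\Sigma;\Z)$. It is generated by bounding pair maps, whose $p$-th
powers lie in $\Gamma_p$. So $\Gamma/J_2\Gamma_p$ is an extension of
$Sp(2g,\F_p)$ by a quotient $W$ of $\Lambda^3H_1(\Sigma;\F_p)$. For large $p$,
the image of $\phi$ in $Sp(2g,\F_p)$ is semisimple, so the $p$-part of $\phi$
lies in $W$. It is fixed by $\phi$, and $\phi-1$ is invertible on $W$. It is
therefore trivial.

The element $\psi t\psi^{-1}$ is also semisimple modulo large primes. Put
$\Phi'=\psi\Phi$. We can choose $n$ prime to $p$ such that
$\phi^n\in J_2\Gamma_p$ and $\phi^n=\exp(n\ad\Phi')$ on $\fl_\F$. Then Lemma
\ref{order}(ii) applies to the automorphism $A=\phi^n$ of $B$.

Let $X'=\Phi'/\hbar$. As $\phi$ fixes $\Phi'$, we have $AX'=X'$ modulo
$\vp^6$, and hence $DX'=0$ modulo $\vp^4$. Moreover, $\hbar D\equiv\log A$
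modulo $\vp^6$, so $Dw=n[X',w]$ modulo $\vp^4$ for $w\in\fl_\F$. Since $D$ is a
derivation,
\[n[X',w]=Dw=D^pw=n^p(\ad X')^pw=n[X'^p,w].\]
Thus $\Phi'$ is $p$-closed. By Lemma \ref{transport}, so is $\Phi$.

Let $X=\Phi/\hbar$ and $e=e_1-e_0$. The functional
$x\mapsto\langle v_1,xv_0\rangle$ is defined on $(B/\vp^4)\otimes\F$. Applying
it to $[X^p-X,w_1]$ gives
\[(e^p-e)\langle v_1,v_1\rangle=0\quad\text{in }\F[\vp]/\vp^4.\]
The second factor is a unit, because its constant term is $2\dim\fg$. The
element $e^p$ is a constant. So the coefficient $\delta(\Phi)$ of $\vp^2$ in $e$
vanishes in $\F$. Since $\delta(\Phi)$ is a fixed non-zero algebraic number,
this can happen for only finitely many $p$.
\end{proof}

\section{Asymptotic faithfulness and infinite order}\label{sec6}

Let $G$ again be arbitrary. Let $\K$ be the set of $\phi\in\Gamma$ such that
$\langle y',\phi(x)y\rangle=\langle y',xy\rangle$ for all links $x,y,y'$. This
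is the kernel of the action on $\A/\bigcap_n\vp^n\A$. By Proposition
\ref{twist} it is a normal subgroup.

\begin{proposition}\label{kernel}
The group $\K$ is central in $\Gamma$. It is trivial unless $g=2$ and
$G=SU(2)$.
\end{proposition}

\begin{proof}
Let $\phi\in\K$, and let $x$ be a knot with the adjoint colour. Take $y$ empty.
Positivity of the Fock product gives $F_{\phi(x)}=F_x$. Setting $\hbar=0$, we
find by analyticity that
\begin{equation}\label{traces}
\Tr\Ad r(\phi x)=\Tr\Ad r(x)\qquad\text{for all }r:\pi_1(K)\to G.
\end{equation}
We may choose $r$ so that $\Ad\circ\,r$ is injective. So if a curve $x$ bounds
a disc in $K$, then $\phi(x)$ is null-homotopic in $K$, and it bounds a disc by
Dehn's lemma.

Let $\mathcal D$ be the closure of the set of disc-bounding curves in the space
of projective measured laminations. We have shown that $\K$ preserves
$\mathcal D$. If $\K$ were not central, it would contain a pseudo-Anosov
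element \cite{Iv}. The attracting lamination of this element would lie in
$\mathcal D$, and by normality so would its whole $\Gamma$-orbit. That orbit is
dense, whereas $\mathcal D$ has empty interior by a theorem of Masur \cite{Ms}.
So $\K$ is central.

The centre of $\Gamma$ is trivial for $g\geq3$. Suppose that $g=2$ and that the
hyperelliptic involution lies in $\K$. It inverts both generators of
$\pi_1(K)$. Almost every pair $(a,b)$ generates a dense subgroup of $G/Z(G)$.
For such a pair, (\ref{traces}) shows that $(a,b)\mapsto(a^{-1},b^{-1})$
extends to an automorphism $\sigma$ of $G/Z(G)$. The three automorphisms
$\sigma$, $\sigma\Ad a$ and $\sigma\Ad b$ have square one, and they determine
$(a,b)$. The automorphisms with square one form finitely many conjugacy
classes, each of dimension at most $(\dim G+\rk G)/2$. Hence
$2\dim G\leq\frac32(\dim G+\rk G)$. This means $\dim G\leq3\rk G$, so
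$G=SU(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose that $\rho_k(\phi)=1$ for infinitely many $k$. By (T1), the Laurent
polynomials $\langle y',\phi(x)y\rangle$ and $\langle y',xy\rangle$ agree at
infinitely many points. So $\phi\in\K$, and Proposition \ref{kernel} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Generic}]
Let $\phi\in J_3$, and suppose that $\rho_{p-h}(\phi)$ has finite order for
infinitely many primes $p$. For these primes $\phi$ acts trivially on $B$, by
Corollary \ref{johnson} and Lemma \ref{order}(i). As in the previous proof, we
conclude that $\phi\in\K$. The hyperelliptic involution is not in $J_3$, so
$\phi=1$. This proves (a).

For (b), let $\G$ be the Zariski closure of the image of $\Gamma$ in
$\G_1\times Sp(H)$. It is generated by one-parameter unipotent groups, so it is
connected, and it maps onto both factors. Each of the three hypotheses of
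Proposition \ref{infinite} holds on a non-empty Zariski open subset of $\G$;
for the third this is Corollary \ref{open}. Take for $F$ a non-zero regular
function which vanishes outside the intersection of these open sets. We may
take $F$ to be defined over $\Q$ by multiplying its Galois conjugates.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Random}]
As $\Gamma$ is finitely generated, its image in $\G$ consists of
$\ell$-integral matrices for some prime $\ell$. The closure $\overline\Gamma$ of
the image is a compact $\ell$-adic Lie group. Every non-empty open subset of
$\overline\Gamma$ contains a coset of a finite index subgroup of the image of
$\Gamma$. Such a coset is Zariski dense, because $\G$ is connected. So the
analytic function $F$ vanishes on no non-empty open set, and its zero set is a
closed set of Haar measure zero.

The zero set is therefore covered by cosets of an open normal subgroup of total
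measure at most $\epsilon$. The remaining cosets give the first assertion. A
simple random walk equidistributes in a finite quotient, up to parity. So the
upper limit of the probability that $F$ vanishes at its $n$-th step is at most
$2\epsilon$, for every $\epsilon>0$.
\end{proof}

\end{document}
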